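\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dirichlet conditions via the linear maximum principle]{Dirichlet conditions for the filtration equation with variable density via the linear maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Punzo and Strani on existence and uniqueness for the Dirichlet problem for $\rho\,\pa_tu=\Delta[G(u)]$ in a bounded domain. One estimate, obtained from the linear maximum principle, replaces their nonlinear barriers and case distinctions. It applies to all continuous boundary data, even when $G$ is degenerate.
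\end{abstract}

\maketitle

\section{Introduction}

We consider the filtration equation
\begin{equation}\label{eq}
\rho\,\pa_t u=\Delta[G(u)]\quad\text{in } Q_T:=\Omega\times(0,T],
\end{equation}
with initial datum $u_0$, in a bounded open set $\Omega\subset\R^N$, $N\ge1$. Write $\cS:=\pa\Omega$ and $d(x):=\operatorname{dist}(x,\cS)$. Our hypotheses are the following.

\medskip
{\bf H0.} $\cS$ is a compact hypersurface of class $C^3$.

\smallskip
{\bf H1.} $\rho$ is continuous and positive in $\Omega$.

\smallskip
{\bf H2.} $G\in C^1(\R)$, and $G'(s)>0$ for $s\neq0$.

\smallskip
{\bf H3.} $u_0$ is continuous and bounded in $\Omega$.

\smallskip
{\bf H4.} For some $\hat\e>0$ and $\overline\rho\in C((0,\hat\e])$,
\[
\rho(x)\le\overline\rho(d(x))\ \text{ if } d(x)<\hat\e,
\qquad \int_0^{\hat\e}\eta\,\overline\rho(\eta)\,d\eta<\infty .
\]
Thus the equation may degenerate where $u=0$, as the porous medium equation does, and the density may vanish or blow up at $\cS$. The question is whether a datum $\varphi\in C(\cS\times[0,T])$ can be prescribed pointwise on $\cS$.

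For $\rho\equiv1$, continuity of solutions in the interior and at the boundary is classical \cite{DiB83,DiB86,Z}; see \cite{BBGS} for the porous medium equation with positive data in nonsmooth domains. Under {\bf H4}, Punzo \cite{P} prescribed boundary values for the time integral of $G(u)$. Grillo, Muratori and Punzo \cite{GMP} used nonlinear barriers to impose pointwise conditions at infinity in $\R^N$.

Punzo and Strani \cite{PS} developed such barriers for bounded domains. They proved that the Dirichlet problem for \eqref{eq} has exactly one bounded solution in each of three cases:
\begin{itemize}
\item[(a)] $\inf_\R G'>0$;
\item[(b)] $\varphi$ is independent of $t$ and is the boundary value of $u_0$;
\item[(c)] $\varphi>0$, and $u_0$ has a positive lower bound near $\cS$.
\end{itemize}
Their proof uses eight barriers and treats $\inf\rho>0$ and $\sup\rho<\infty$ separately. It obtains a maximal solution by a duality argument and deduces uniqueness from it. The restrictions (a)--(c) arise because the barriers have the form $G^{-1}[\,\cdots]$, so that their time derivatives contain the factor $1/G'$.

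Here we cancel that factor instead of estimating it. For a smooth nondegenerate problem, $v=G(u)$ solves the linear equation $Lv=0$, where $L:=\frac{\rho}{G'(u)}\pa_t-\Delta$, and
\begin{equation}\label{key}
L\Big[(t-s)\,v(x,t)-\int_s^t v(x,\tau)\,d\tau\Big]=\rho(x)\,[u(x,t)-u(x,s)] .
\end{equation}
Whatever $G$ is, the right-hand side is bounded by $2\|u\|_\infty\rho$. It is also the Laplacian of the integral on the left. Hence the maximum principle shows that, near $\cS$, the function $v$ is close to its time average, and that this average is close to the harmonic extension of $G(\varphi)$. This is the whole argument at the lateral boundary (Lemma \ref{boundary}). It needs none of (a)--(c), and it covers every density allowed by {\bf H4}. Uniqueness follows from one more use of the maximum principle.

We also need interior compactness of the approximate solutions, which is quoted as standard in \cite{PS}. Since $\rho$ is only continuous, we include an elementary proof in Section \ref{sec:int}. A reader who grants this step can omit that section.

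Several ingredients are borrowed. The function $V$ of Lemma \ref{V}, and its comparison with the time integral of $G(u)$, come from \cite{P}; see also \cite{EK}. Integrating in time to prove uniqueness goes back to Ole\u{\i}nik (see \cite[Chapter 5]{V}). For power-like $G$ and nonnegative solutions, one usually passes from time averages to pointwise values by monotonicity estimates of B\'enilan--Crandall type \cite{BC}, as in \cite{BV}. Identity \eqref{key} plays that role here; we do not know of an earlier use of it for this purpose. Section \ref{sec:int} uses the relaxed limits of Barles and Perthame \cite{BP}, Landis' proof of the growth lemma \cite{La}, and a perturbed test function in the spirit of Evans \cite{E}.

The results are stated in Section 2. Existence is proved in Section 3 and uniqueness in Section 4.

\section{Statement of the main results}

The problem under study is
\begin{equation}\label{prob}
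\left\{\begin{aligned}
\rho\,\pa_t u&=\Delta[G(u)] &&\text{in } Q_T,\\
u&=u_0 &&\text{in } \Omega\times\{0\},
\end{aligned}\right.
\end{equation}
together with the Dirichlet condition
\begin{equation}\label{bc}
\lim_{(x,t)\to(x_0,t_0)}u(x,t)=\varphi(x_0,t_0)
\quad\text{for all }(x_0,t_0)\in\cS\times(0,T].
\end{equation}

\subsection{Mathematical background}
As in \cite{PS}, solutions are bounded, continuous and very weak.

\begin{definition}
A \emph{solution} to \eqref{prob} is a bounded function $u\in C(\Omega\times[0,T])$ such that
\begin{multline}\label{weak}
\int_0^\tau\!\!\int_{D}\big[\rho u\,\pa_t\psi+G(u)\Delta\psi\big]\,dx\,dt\\
=\int_{D}\rho\,\big[u(\cdot,\tau)\psi(\cdot,\tau)-u_0\psi(\cdot,0)\big]\,dx
+\int_0^\tau\!\!\int_{\pa D}G(u)\,\pa_\nu\psi\,dS\,dt
\end{multline}
whenever $D\Subset\Omega$ is a smooth open set with outer normal $\nu$, $0<\tau\le T$, and $\psi\in C^{2,1}(\overline D\times[0,\tau])$ is nonnegative and vanishes on $\pa D\times[0,\tau]$.
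\end{definition}

Besides basic properties of subharmonic functions, we use three classical facts.

\smallskip
{\bf F1} (weak maximum principle). Let $D$ be bounded and open, and let $w\in C(\overline D\times[t_1,t_2])$ be nonpositive on the parabolic boundary. Suppose that, on the part of $D\times(t_1,t_2]$ where $w>0$, the function $w$ is $C^{2,1}$ and $a\,\pa_tw-\Delta w\le0$ for some function $a>0$. Then $w\le0$. No bounds on $a$ are needed, as one sees at a positive maximum of $w-\e(t-t_1)$.

\smallskip
{\bf F2} (\cite[Theorem 2.14 and Lemma 14.16]{GT}). Under {\bf H0}, each continuous function on $\cS$ has a harmonic extension in $C(\overline\Omega)$. Near $\cS$, the function $d$ is $C^2$, $|\nabla d|=1$, and $\Delta d$ is bounded.

\smallskip
{\bf F3} (\cite[Chapter V, \S6]{LSU}). Assume {\bf H0}. Let $\rho\in C^\infty(\overline\Omega)$ be positive on $\overline\Omega$, and let $G\in C^\infty(\R)$ have a positive derivative which is constant outside a compact set. Then, for every $g\in C^\infty(\overline Q_T)$, equation \eqref{eq} has a classical solution in $C(\overline Q_T)\cap C^{2,1}(Q_T)$ which equals $g$ on the parabolic boundary.

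\smallskip
We use {\bf F3} only as an existence statement and take no estimates from it.

\subsection{Existence results}

\begin{theorem}\label{ex}
Assume {\bf H0--H4}, and let $\varphi\in C(\cS\times[0,T])$. Then \eqref{prob} has a solution satisfying \eqref{bc}, and the limit is uniform in $(x_0,t_0)\in\cS\times[\tau,T]$ for each $\tau\in(0,T)$. If in addition
\begin{equation}\label{comp}
\lim_{x\to x_0}u_0(x)=\varphi(x_0,0)\quad\text{for all }x_0\in\cS,
\end{equation}
then the same holds with $\tau=0$.
\end{theorem}

\subsection{Uniqueness results}

\begin{theorem}\label{un}
Assume {\bf H1--H3}, and let $\varphi\in C(\cS\times[0,T])$. Then at most one solution to \eqref{prob} satisfies \eqref{bc}.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.3, 2.4, 2.5, 2.7 and Remarks 2.6, 2.8 of \cite{PS}. The solution is shown there to be maximal among those with the same initial and boundary data, which is immediate from Theorem \ref{un}. The monotonicity of $G'$ on either side of $0$, assumed in \cite{PS}, is not needed.
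\end{remark}

\section{Existence results: proofs}

\subsection{Preliminaries}
Hypothesis {\bf H4} is used only in the next lemma.

\begin{lemma}\label{V}
There is a nonnegative $V\in C^2(\Omega)\cap C(\overline\Omega)$ with $-\Delta V\ge\rho+1$ in $\Omega$ and $V=0$ on $\cS$.
\end{lemma}

\begin{proof}
Choose $\e\in(0,\hat\e)$ and $\kappa>0$ such that $d$ is $C^2$ and $|\Delta d|\le\kappa$ where $d<2\e$. Let $k\ge0$ be continuous on $(0,\infty)$, equal to $\overline\rho$ near $0$, and zero on $[\e,\infty)$. Define $f$ by
\[
f(0)=0,\qquad f'(r)=\int_r^\infty e^{\kappa(\eta-r)}k(\eta)\,d\eta .
\]
This is possible because $\int_0^\infty f'\le e^{\kappa\e}\int_0^\e\eta\,k(\eta)\,d\eta<\infty$. Since $f$ is constant on $[\e,\infty)$, we have $f(d)\in C^2(\Omega)$ and $\Delta[f(d)]\le f''(d)+\kappa f'(d)=-k(d)$. The function $\rho+1-k(d)$ is bounded above in $\Omega$, say by $C>0$. Take $V=f(d)+Cw$, where $-\Delta w=1$ in $\Omega$ and $w=0$ on $\cS$.
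\end{proof}

Next we regularize the problem. Extend $\varphi$ continuously to $\overline Q_T$ and put $K:=1+\sup|u_0|+\sup|\varphi|$. Let $\zeta_n\in C_c(\Omega)$ satisfy $0\le\zeta_n\le1$, with $\zeta_n=1$ where $d\ge1/n$. Choose polynomials $\rho_n(x)$ and $g_n(x,t)$ with
\[
0<\rho_n-\zeta_n\rho<\tfrac1n\ \text{ on }\overline\Omega,\qquad
|g_n-\zeta_nu_0-(1-\zeta_n)\varphi|<\tfrac1n\ \text{ on }\overline Q_T .
\]
Then $0<\rho_n\le-\Delta V$, $|g_n|\le K$, and $g_n\to\varphi$ uniformly on $\cS\times[0,T]$. Also $\rho_n\to\rho$ and $g_n(\cdot,0)\to u_0$ locally uniformly in $\Omega$. Under \eqref{comp}, the last convergence is uniform in $\Omega$. Finally, choose $G_n$ as in {\bf F3} with $G_n\to G$ in $C^1([-K,K])$.

Let $u_n$ be the solution given by {\bf F3} for $\rho_n$, $G_n$, $g_n$, and set
\[
v_n:=G_n(u_n),\qquad A_n:=\frac{G_n'(u_n)}{\rho_n}>0,\qquad L_n:=\frac1{A_n}\,\pa_t-\Delta .
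\]
Then $L_nv_n=0$, so $|u_n|\le K$ by {\bf F1}. In particular, the $v_n$ are uniformly bounded and $v_n-G(u_n)\to0$ uniformly.

\subsection{Proof of the existence theorem}
We show that $\{v_n\}$ is equicontinuous at lateral, initial and interior points. Let $h_n(\cdot,t)$ be the harmonic function which equals $v_n(\cdot,t)$ on $\cS$, and let
\[
\omega(\delta):=\sup\big\{|v_n(x,t)-v_n(x,s)| : n\ge1,\ x\in\cS,\ |t-s|\le\delta\big\}.
\]
On $\cS\times[0,T]$ the continuous functions $v_n$ converge uniformly to $G(\varphi)$. Hence $\omega(\delta)\to0$ as $\delta\to0$. By the maximum principle, the $h_n$ are continuous and converge uniformly on $\overline Q_T$, so they are equicontinuous there.

\begin{lemma}\label{boundary}
For $x\in\overline\Omega$ and $0<\delta<t_1\le T$,
\begin{equation}\label{est}
|v_n(x,t_1)-h_n(x,t_1)|\le2\omega(\delta)+\frac{4K}{\delta}\,V(x).
\end{equation}
Consequently, $\{v_n\}$ is equicontinuous at each point of $\cS\times(0,T]$.
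\end{lemma}

\begin{proof}
Let $s:=t_1-\delta$. For $s\le t\le t_1$ define
\[
U(x,t):=\int_s^tv_n(x,\tau)\,d\tau,\qquad P:=(t-s)\,v_n-U .
\]
The equation gives $\Delta U=\rho_n[u_n(\cdot,t)-u_n(\cdot,s)]$, so $|\Delta U|\le-2K\Delta V$. Since $\pa_tP=(t-s)\,\pa_tv_n$, we have
\[
L_nP=(t-s)L_nv_n+\Delta U=\Delta U,
\qquad\text{hence}\qquad |L_nP|\le L_n(2KV).
\]
Moreover, $P=0$ at $t=s$ and $|P|\le\delta\omega(\delta)$ on $\cS\times[s,t_1]$. By {\bf F1},
\[
|\delta\,v_n(\cdot,t_1)-U(\cdot,t_1)|=|P(\cdot,t_1)|\le\delta\omega(\delta)+2KV .
\]
The function $U(\cdot,t_1)-\delta\,h_n(\cdot,t_1)$ has Laplacian $\Delta U(\cdot,t_1)$, and its modulus on $\cS$ is at most $\delta\omega(\delta)$. By the maximum principle for $\Delta$,
\[
|U(\cdot,t_1)-\delta\,h_n(\cdot,t_1)|\le\delta\omega(\delta)+2KV .
\]
Adding the two bounds proves \eqref{est}.

Given $(x_0,t_0)\in\cS\times(0,T]$, we make the right-hand side of \eqref{est} as small as we wish by taking first $\delta<t_0$ small and then $x$ close to $x_0$. So $\{v_n\}$ inherits equicontinuity at this point from $\{h_n\}$.
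\end{proof}

\begin{lemma}\label{initial}
The sequence $\{v_n\}$ is equicontinuous at $z_0=(x_0,0)$ if $x_0\in\Omega$, and also if $x_0\in\cS$ and \eqref{comp} holds.
\end{lemma}

\begin{proof}
In the first case, let $D\Subset\Omega$ be a ball centered at $x_0$. Let $\Lambda$ be a bound for all the $A_n$ on $D\times(0,T]$, and put $b:=|x-x_0|^2+2N\Lambda t$. In the second case, put $D:=\Omega$ and $b:=|x-x_0|^2+t+2NV$. In both cases $L_nb\ge0$ in $D\times(0,T]$, $b(z_0)=0$, and $b>0$ elsewhere.

On the parabolic boundary of $D\times(0,T]$, the $v_n$ are uniformly bounded and converge uniformly near $z_0$. So for each $\sigma>0$ there is $C_\sigma$, independent of $n$, such that $|v_n-v_n(z_0)|\le\sigma+C_\sigma b$ on that boundary. By {\bf F1}, this inequality holds in all of $\overline D\times[0,T]$.
\end{proof}

The third lemma is the interior compactness statement, which we prove in Section \ref{sec:int}.

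\begin{lemma}\label{interior}
The sequence $\{v_n\}$ is equicontinuous at each point of $Q_T$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{ex}]
Let $X:=\overline Q_T$ if \eqref{comp} holds, and $X:=\overline Q_T\setminus(\cS\times\{0\})$ otherwise. By Lemmas \ref{boundary}--\ref{interior} and the Arzel\`a--Ascoli theorem, a subsequence of $\{v_n\}$ converges uniformly on compact subsets of $X$. So does the corresponding subsequence of $\{u_n\}$, because $v_n-G(u_n)\to0$ uniformly and $G^{-1}$ is uniformly continuous on $G([-K,K])$. The limit $u\in C(X)$ satisfies $|u|\le K$, and $u=\varphi$ on $X\cap(\cS\times[0,T])$.

Integration by parts shows that $u_n$ satisfies \eqref{weak} with $\rho_n$, $G_n$, $g_n(\cdot,0)$ in place of $\rho$, $G$, $u_0$. Letting $n\to\infty$, we find that $u$ solves \eqref{prob}. The assertions about \eqref{bc} follow because $u$ is uniformly continuous on compact subsets of $X$.
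\end{proof}

\subsection{Interior compactness}\label{sec:int}

\begin{proof}[\bf Proof of Lemma \ref{interior}]
Suppose that equicontinuity fails at $z_0=(x_0,t_0)\in Q_T$. Then, along a subsequence, $|v_n(z_n)-v_n(z_0)|\ge\e>0$ for some points $z_n\to z_0$. Let $M:=\limsup_{n\to\infty,\,z\to z_0}v_n(z)$, and pass to a subsequence for which $v_n(p_n)\to M$ with $p_n\to z_0$. Let $m$ be the corresponding lower limit for this subsequence, and extract again so that $v_n(q_n)\to m$ with $q_n\to z_0$. Then $M-m\ge\e$.

Move the origin to whichever of $p_n$, $q_n$ has the later time. Rescale by $(x,t)\mapsto(r_nx,r_n^2t)$ with $r_n:=|p_n-q_n|^{1/3}$, keeping the same names for all functions and points. The equation is unchanged, and now $p_n,q_n\to0$ within $\{t\le0\}$. On each cylinder $\cC_R:=\overline B_R\times[-1,0]$ we have, uniformly as $n\to\infty$,
\begin{equation}\label{blow}
m-o(1)\le v_n\le M+o(1),\qquad \rho_n\to\rho(x_0),\qquad A_n=A(v_n)+o(1),
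\end{equation}
where $A(s):=G'(G^{-1}(s))/\rho(x_0)$ is a continuous function.

\smallskip
\emph{Step 1: if $A(M)>0$, then $v_n\to M$ in $L^1(\cC_2)$.}
Choose $\alpha>0$ with $\alpha<A(M)<\alpha(1+1/N)$. Let $\sigma>0$ be any number so small that $A$ satisfies the same bounds on $[M-\sigma,M]$. Define
\[
\Gamma(x,t):=t^{-(N+1)/2}e^{-|x|^2/(4\alpha t)}\ \text{ for }t>0,\qquad \Gamma:=0\ \text{ for }t\le0 .
\]
This function is smooth away from the origin and integrable on $\R^N\times(0,1)$. For $t>0$ and $\alpha\le a\le\alpha(1+1/N)$,
\begin{equation}\label{kernel}
\pa_t\Gamma-a\Delta\Gamma=
\Big[\frac{Na/\alpha-N-1}{2t}+\Big(1-\frac a\alpha\Big)\frac{|x|^2}{4\alpha t^2}\Big]\Gamma\le0 .
\end{equation}
Set
\[
E_n:=\cC_2\cap\{v_n\le M-\sigma\},\qquad
\Phi_n(z):=c\int_{E_n}\Gamma(z-z')\,dz',
\]
where $c:=\sigma/\|\Gamma\|_{L^1(\R^N\times(0,1))}$. On $\R^N\times[-1,0]$ the function $\Phi_n$ is continuous, is smooth outside the compact set $E_n$, and satisfies $0\le\Phi_n\le\sigma$. It vanishes at $t=-1$. For $|x|=R$ we have $\Phi_n\le\e_R$, where $\e_R$ is independent of $n$ and tends to $0$ as $R\to\infty$.

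Fix $R>2$ and let $n$ be large. At points of $\cC_R$ where $v_n+\Phi_n>M$ we have $v_n>M-\sigma$. Such points lie outside $E_n$, and $L_n(v_n+\Phi_n)\le0$ there by \eqref{blow} and \eqref{kernel}. Hence {\bf F1} gives
\[
v_n+\Phi_n\le M+\e_R+o(1)\quad\text{in }\cC_R .
\]
Since $v_n(p_n)\to M$ and $R$ is arbitrary, $\Phi_n(p_n)\to0$. For each $\theta\in(0,1)$, the kernel $\Gamma(p_n-\cdot)$ has a positive lower bound on $\cC_2\cap\{t\le-\theta\}$, uniformly for large $n$. Therefore $|E_n|\to0$. As $\sigma$ is arbitrarily small, the claim follows from \eqref{blow}.

\smallskip
The change $u_n\mapsto-u_n$, $G_n(s)\mapsto-G_n(-s)$ exchanges the roles of $m$ and $M$. So Step 1 shows that $A(m)$ and $A(M)$ are not both positive. By {\bf H2} they are not both zero. By the same symmetry, only one case remains.

\smallskip
\emph{Step 2: the case $A(m)=0<A(M)$ is impossible.}
Put
\[
Z_n(x,t):=\int_t^0[v_n(x,\tau)-M]\,d\tau .
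\]
Then $\Delta Z_n=\rho_n[u_n(\cdot,0)-u_n(\cdot,t)]$ is bounded on $\cC_2$, uniformly for large $n$. For $0<r<1$, the mean value inequality yields
\[
|Z_n|\le|B_r|^{-1}\|v_n-M\|_{L^1(\cC_2)}+Cr^2\quad\text{on }\cC_1 .
\]
By Step 1, $Z_n\to0$ uniformly on $\cC_1$.

Let $\mu:=(M-m)/2$, and let $\xi_n$ be a minimum point on $\cC_1$ of
\[
F_n:=v_n+Z_n+\mu\,(|x|^2-t).
\]
We have $F_n(\xi_n)\le F_n(q_n)\to m$, while $v_n+Z_n\ge m-o(1)$. Thus $\xi_n\to0$ and $v_n(\xi_n)\to m$, and so $A_n(\xi_n)\to0$. For large $n$ the point $\xi_n$ is not on the parabolic boundary, so $\pa_tF_n\le0\le\Delta F_n$ there. This gives
\[
\pa_tv_n(\xi_n)\le v_n(\xi_n)-M+\mu\to-\mu<0,\qquad \Delta v_n(\xi_n)\ge-C .
\]
But $\pa_tv_n(\xi_n)=A_n(\xi_n)\Delta v_n(\xi_n)\ge-CA_n(\xi_n)\to0$, a contradiction.
\end{proof}

\section{Uniqueness results: proofs}

\begin{proof}[\bf Proof of Theorem \ref{un}]
Let $u$ and $\hat u$ be solutions to \eqref{prob} satisfying \eqref{bc}, and put
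\[
W(x,t):=\int_0^t\big[G(u)-G(\hat u)\big](x,\tau)\,d\tau .
\]
By \eqref{bc} and dominated convergence, $W$ extends continuously to $\overline Q_T$ and vanishes on the parabolic boundary. Taking time-independent $\psi\in C_c^\infty(\Omega)$ in \eqref{weak}, we obtain for every $t\in(0,T]$
\[
\Delta W(\cdot,t)=\rho\,(u-\hat u)(\cdot,t)\quad\text{in }\mathcal D'(\Omega).
\]

Suppose that $W>0$ somewhere. For small $\e>0$, the function $W-\e t$ then has a positive maximum at some $(x_*,t_*)\in Q_T$. At this point $G(u)-G(\hat u)=\pa_tW\ge\e$. By continuity, $u(\cdot,t_*)>\hat u(\cdot,t_*)$ in a ball centered at $x_*$. In that ball $W(\cdot,t_*)$ has positive Laplacian, so it is subharmonic and not constant. Yet it attains its maximum at the center, which is impossible.

Hence $W\le0$, and $W=0$ by symmetry. Differentiating in $t$ gives $G(u)=G(\hat u)$, so $u=\hat u$.
\end{proof}

\end{document}
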